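\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{Vehicle Routing with Nonuniform Speeds:\\ A $3.57$-Approximation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vehicles of different speeds that share a depot in a metric space. Together they must visit $n$ terminals, and the last of them should be back at the depot as early as possible.

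We give a deterministic polynomial-time algorithm of ratio $3.57$. It computes a single spanning tree that respects the $R$-local lower bound of Nie and Zhou for all radii $R$ at once, cuts this tree into tours, and hands out the tours greedily. The earlier ratios were $90+\eps$, by G{\o}rtz, Molinaro, Nagarajan, and Ravi [Mathematics of Operations Research 2016], and $6$, by Li [arXiv 2026]. When the vehicles also have a common capacity, the same algorithm has ratio $5.38$. The best earlier ratios for that problem were $7.965$ with split deliveries and $9.743$ without.
\end{abstract}

\section{Introduction}

An instance of the \emph{heterogeneous traveling salesman problem (HetTSP)} consists of a set $V$ of $n$ \emph{terminals}, a \emph{depot} $O$, a metric $d$ on $V\cup\{O\}$, and $k$ vehicles with \emph{speeds} $\sigma_1\ge\dots\ge\sigma_k>0$. A \emph{tour} is a closed walk from $O$. Each vehicle is given a tour, and every terminal must lie on one of the tours. Vehicle $i$ needs time $L/\sigma_i$ to travel a distance $L$. The goal is to minimize the \emph{makespan}, which is the largest time needed by a vehicle.

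In the \emph{heterogeneous capacitated vehicle routing problem (HetCVRP)}, the vehicles also have a common \emph{capacity} $Q$, and each terminal $v$ has a \emph{demand} $q(v)\in(0,Q]$. A vehicle may perform several tours in succession and delivers at most $Q$ on each. In the \emph{split} version, several tours may share the demand of a terminal. In the \emph{unsplit} version they may not.

For equal speeds, Frederickson, Hecht, and Kim~\cite{FHK} obtained ratio $5/2$ for the HetTSP in 1978 by cutting one traveling salesman tour into $k$ parts. That argument fails for different speeds, since a short part may lie too far away for a slow vehicle. G{\o}rtz, Molinaro, Nagarajan, and Ravi~\cite{GMNR} gave the first constant ratios: $90+\eps$ for the HetTSP and $450+\eps$ for the HetCVRP. Recently, Li~\cite{Li} reduced the ratio to $6$ for the HetTSP, to $7.965$ for the split HetCVRP, and to $9.743$ for the unsplit HetCVRP. This leaves the question of how much of the gap between $5/2$ and $6$ is really caused by the speeds.

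\paragraph{Layers and Radii.}
Both earlier algorithms group the terminals into layers by their distance from the depot, and connect one layer at a time. A fast vehicle of an optimal solution may serve many layers, so the analysis charges its route repeatedly.

Our algorithm uses no layers. It builds on a lower bound that Nie and Zhou~\cite{NZ} devised for another problem, minimizing the total length in Euclidean capacitated vehicle routing with random terminals. They cut every optimal tour at a circle of radius $R$ around the depot, and account separately for the travel inside and outside the circle. One well-chosen radius suffices for their purpose. We apply the same cut to each vehicle, and we use all radii together.

\subsection{Our Results}

\paragraph{Algorithm.}
Write $r(v):=d(O,v)$. Algorithm~\ref{alg} tries increasing guesses $\tau$ for the optimal makespan. For each guess it looks for a spanning tree of $V\cup\{O\}$ whose length outside the ball of radius $R$, denoted $d_R(T)$, is within a budget $B_\tau(R)$ for every $R$. These quantities are defined in Section~\ref{sec:overview}. The tree is cut into tours, and each tour gets a \emph{price} that is at least its length. The tours are then distributed, most expensive first.

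\begin{algorithm}[h]
\caption{Routing with nonuniform speeds. Rational constants $\rho>1$ and $\eps>0$.}
\label{alg}
\KwIn{an instance of the HetTSP or of the HetCVRP}
\KwOut{a sequence of tours for each vehicle}
$\tau_0\gets 2\max_{v\in V}r(v)/\sigma_1$\;
\For{$\tau\gets\tau_0,\ (1+\eps)\tau_0,\ (1+\eps)^2\tau_0,\dots$}{
  Look for a spanning tree $T$ with $d_R(T)\le(1+\eps)B_\tau(R)$ for all $R\ge0$ (Lemma~\ref{lem:tree})\;
  \If{such a tree is found}{
    Cut $T$ into priced tours (Theorem~\ref{thm:upper})\;
    In order of nonincreasing price, give each tour to any vehicle $i$ whose total price stays at most $\rho\tau\sigma_i$\label{line:pack}\;
    \lIf{all tours are placed}{\Return this assignment}
  }
}
\end{algorithm}

\begin{theorem}\label{thm:tsp}
For every constant $\gamma>\frac{3+\sqrt{17}}{2}$, there are parameters with which Algorithm~\ref{alg} is a deterministic polynomial-time $\gamma$-approximation for the HetTSP. In particular, the HetTSP has a $3.57$-approximation.
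\end{theorem}

\begin{theorem}\label{thm:cvrp}
For every constant $\gamma>\frac{5+\sqrt{33}}{2}$, there are parameters with which Algorithm~\ref{alg} computes, in deterministic polynomial time, an unsplit solution to the HetCVRP whose makespan is at most $\gamma$ times the optimum of the split version. In particular, both versions have a $5.38$-approximation.
\end{theorem}

These theorems improve all three ratios of Li~\cite{Li}. They do not determine the approximability of either problem, and we leave open whether the HetTSP admits the ratio $5/2$ known for equal speeds. The exponent of the running time depends on $\eps$ and is large.

\subsection{Overview of Techniques}\label{sec:overview}

We treat the HetTSP as the HetCVRP with $Q=1$ and all demands zero, where every terminal must still be visited. The tours of one vehicle can then be shortcut into a single tour. Let $\opt$ be the optimal makespan when split deliveries are allowed, and let $x^+:=\max\{x,0\}$.

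Nie and Zhou~\cite{NZ} define the $R$-local cost as the length of an optimal tour on the terminals at distance at least $R$ from the depot. We need a version that is additive over edges, so we make travel inside the ball free.

\begin{definition}[$R$-local cost]
For $R\ge0$ and $u,v\in V\cup\{O\}$, let
\[d_R(u,v):=\min\bigl\{d(u,v),\ (r(u)-R)^++(r(v)-R)^+\bigr\}.\]
The \emph{$R$-local cost} $d_R(F)$ of a tree or walk $F$ is the sum of $d_R$ over its edges.
\end{definition}

\begin{definition}[$R$-radial cost, after~\cite{NZ}]
For $R\in[0,\infty]$, let
\[\rad_R:=\frac2Q\sum_{v\in V}q(v)\min\{r(v),R\}.\]
\end{definition}

A vehicle that leaves the ball spends at least $2R$ inside it. This limits how far the fleet can travel outside the ball in time $\tau$. For convenience, we do not deduct the $2R$ from the fastest vehicle.

\begin{definition}[budget]
For $\tau>0$ and $R\ge0$, let
\[B_\tau(R):=\tau\sigma_1+\sum_{i=2}^k(\tau\sigma_i-2R)^+.\]
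\end{definition}

Our lower bound says that one tree meets the budget at every radius. It is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
If $\tau\ge\opt$, then there is a spanning tree $T^*$ of $V\cup\{O\}$ such that, for all $R\ge0$,
\[d_R(T^*)\le B_\tau(R)\qquad\text{and}\qquad \rad_\infty-\rad_R\le B_\tau(R).\]
\end{theorem}

Our upper bound is the main new ingredient. It cuts any tree into tours so that, for every $R$, the expensive tours are paid for by what lies outside the ball of radius $R$. It is proved in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Let $T$ be a spanning tree of $V\cup\{O\}$ and let $\rho>1$ be rational. In polynomial time one can compute at most $2n$ tours $t$, with prices $c(t)$ at least their lengths, such that every terminal is served in full by one tour, every tour delivers at most $Q$, and for all $R\ge0$,
\[\sum_{t:\ c(t)\ge2\rho R}c(t)\ \le\ \frac{2(\rho+1)}{\rho-1}\,d_R(T)+\frac{2\rho}{\rho-1}\,(\rad_\infty-\rad_R).\]
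\end{theorem}

The two bounds meet in the greedy assignment. Suppose that a tour of price $2\rho R$ fits on no vehicle. Then the tours of at least that price have total price more than $\rho B_\tau(R)$, and for a suitable $\rho$ this contradicts the two bounds. We do not know this radius $R$ in advance, which is why the tree must be good for all radii. Section~\ref{sec:main} gives the details, and Appendix~\ref{app} shows how to compute the tree.

\begin{remark}
Theorem~\ref{thm:lower} alone cannot certify a ratio below $3$. Take $N\ge3$ terminals at distance $3$ from $O$ and at distance $6$ from each other. Take one vehicle of speed $2N$ and $N$ vehicles of speed $2$. The star $T$ centered at $O$ satisfies
\[d_R(T)=N(3-R)^+\le2N+N(2-2R)^+=B_1(R)\]
for all $R\ge 0$, so the budget for $\tau=1$ is met. Yet $\opt=3$. A slow vehicle needs time $3$ to visit any terminal, and the fast vehicle needs time $3$ to visit all of them.
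\end{remark}

\subsection{Related Work}

\paragraph{Radial and Local Costs.}
Haimovich and Rinnooy Kan~\cite{HR} introduced the radial and local lower bounds for capacitated vehicle routing with the total length objective. Nie and Zhou~\cite{NZ} interpolated between the two by means of the radius $R$. Lemma~\ref{lem:tour} below is a metric form of their argument for a single tour. For the total length objective in general metrics, Zhao and Xiao~\cite{ZX} recently obtained ratio $2$ for unit demands, and Wang~\cite{Wang} obtained ratio $5/2$ for unsplittable demands.

\paragraph{Cutting Trees.}
Cutting a tree from its leaves into pieces of a prescribed length is a standard tool for min-max covering problems~\cite{AHL,EGKRS}. Cutting by demand is equally standard in capacitated network design, see for example~\cite{HRS}. In our procedure, the prescribed length is proportional to the distance of the piece from the depot. We also need a second cut for pieces whose parts lie at different distances.

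\paragraph{Trees with Several Budgets.}
For a constant number of linear budgets, a spanning tree that meets all of them within a factor $1+\eps$ can be found in polynomial time~\cite{PY,GRSZ}. We have logarithmically many budgets, but they grow geometrically. We handle them by combining the method of Grandoni, Ravi, Singh, and Zenklusen~\cite{GRSZ} with iterative relaxation~\cite{LRS}.

\paragraph{Scheduling on Related Machines.}
On star metrics, the HetTSP is makespan minimization on related machines, which has an approximation scheme~\cite{HS}. Line~\ref{line:pack} of our algorithm is essentially the first-fit decreasing rule from that area~\cite{FL}.

\subsection{Notations and Preliminaries}

All input numbers are rational. Terminals at distance zero from the depot can be served for free, so we assume $r(v)>0$ for all $v\in V$. The length of a walk $W$ is $\len W$.

\paragraph{The Spanning Tree Polytope.}
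Let $P$ be the convex hull of the incidence vectors of the spanning trees of the complete graph on $V\cup\{O\}$. Given a face of $P$, described by fixing some coordinates to $0$ or $1$, and a list of further linear inequalities, one can find a vertex of their intersection, or detect that it is empty, in polynomial time~\cite{GLS}. We use the following known fact and recall its proof.

\begin{lemma}[\cite{GRSZ}]\label{lem:vertex}
Let $x$ be a vertex of the intersection of a face of $P$ with $p$ half-spaces. Then $x$ has at most $2p$ fractional coordinates.
\end{lemma}

\begin{proof}
Let $F$ be the smallest face of $P$ containing $x$. Its dimension is at most $p$. Otherwise we could move $x$ in two opposite directions within $F$, parallel to all $p$ bounding hyperplanes.

By the standard uncrossing argument, the rank constraints of the graphic matroid that are tight at $x$ are spanned by those of a chain of edge sets. So the affine hull of $F$ is described by fixing the integral coordinates of $x$, and by fixing the sum over each difference of consecutive sets of the chain to an integer. A difference that contains a fractional coordinate contains at least two. If $x$ has $f$ fractional coordinates, then $F$ therefore has dimension at least $f/2$.
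\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We first consider a single tour.

\begin{lemma}\label{lem:tour}
Let $t$ be a tour that delivers $q_t(v)$ to each terminal $v$, where $\sum_vq_t(v)\le Q$. For all $R\ge0$,
\[d_R(t)\le(\len t-2R)^+\qquad\text{and}\qquad\frac2Q\sum_{v\in V}q_t(v)\,(r(v)-R)^+\le(\len t-2R)^+.\]
\end{lemma}

\begin{proof}
If all vertices of $t$ have $r(v)\le R$, then both left-hand sides vanish. Assume that $t$ has a vertex with $r(v)>R$.

Let $f(v):=\min\{r(v),R\}$. We claim that every edge $uv$ satisfies
\begin{equation}\label{eq:edge}
d(u,v)-d_R(u,v)\ge|f(u)-f(v)|.
\end{equation}
Say $r(u)\le r(v)$. If $r(u)\ge R$, then the right-hand side is zero. If $r(u)<R$, then $d_R(u,v)\le r(v)-f(v)$ and $d(u,v)\ge r(v)-r(u)=r(v)-f(u)$. This proves~\eqref{eq:edge}. Along $t$, the value of $f$ goes from $0$ to $R$ and back to $0$. Summing~\eqref{eq:edge} gives $\len t-d_R(t)\ge2R$, which is the first inequality.

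Every terminal $v$ on $t$ has $2r(v)\le\len t$, so $2(r(v)-R)^+\le(\len t-2R)^+$. The second inequality follows because $t$ delivers at most $Q$.
\end{proof}

Fix an optimal solution and let $\mathcal T$ be the collection of all its tours. The tours of vehicle $i$ have total length at most $\tau\sigma_i$. For $x,y\ge0$ we have $(x-2R)^++(y-2R)^+\le(x+y-2R)^+$. Hence
\begin{equation}\label{eq:fleet}
\sum_{t\in\mathcal T}(\len t-2R)^+\le\sum_{i=1}^k(\tau\sigma_i-2R)^+\le B_\tau(R).
\end{equation}
The union of the tours is connected and contains all terminals. Let $T^*$ be any spanning tree of this union; it does not depend on $R$. We have
\[d_R(T^*)\le\sum_{t\in\mathcal T}d_R(t),\qquad \rad_\infty-\rad_R=\sum_{t\in\mathcal T}\frac2Q\sum_{v\in V}q_t(v)\,(r(v)-R)^+.\]
By Lemma~\ref{lem:tour} and~\eqref{eq:fleet}, both are at most $B_\tau(R)$. This proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

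\paragraph{Heights.}
Replace each edge $uv$ of $T$ by a segment of length $d(u,v)$, and call the resulting continuous tree $\widehat T$. The point of this segment at distance $x$ from $u$ has \emph{height}
\[h:=\max\{r(u)-x,\ r(v)-d(u,v)+x\}.\]
By the triangle inequality, $h=r$ at the vertices of $T$. Along the segment, the height falls at unit rate from $r(u)$ to $g:=(r(u)+r(v)-d(u,v))/2\ge0$, and then rises at unit rate to $r(v)$. (The number $2g$ is the saving of Clarke and Wright~\cite{CW}.) In particular, $h$ is $1$-Lipschitz on $\widehat T$.

For a closed connected set $S\subseteq\widehat T$, let $\ell(S)$ be its length, let $m(S)$ be its minimum height, and let $\ell_R(S)$ be the length of its part of height greater than $R$. Each height is attained at finitely many points, so
\begin{equation}\label{eq:full}
\ell_R(S)=\ell(S)\qquad\text{whenever }R\le m(S).
\end{equation}
On the segment $uv$, the part of height greater than $R$ has length $d(u,v)$ if $R<g$, and length $(r(u)-R)^++(r(v)-R)^+$ if $R\ge g$. In both cases this equals $d_R(u,v)$. Hence
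\begin{equation}\label{eq:profile}
\ell_R(\widehat T)=d_R(T).
\end{equation}

The \emph{price} of a walk $W$ in $\widehat T$ from a point $p$ to a point $p'$ is
\[c(W):=h(p)+\len W+h(p').\]

\begin{lemma}\label{lem:walk}
Let $W$ be a walk in $\widehat T$ that starts at $p$.
\begin{enumerate}
\item[(a)] Every subwalk of $W$ has price at most $c(W)$.
\item[(b)] Any set of terminals on $W$ can be visited by a tour of length at most $c(W)$.
\item[(c)] If $W$ traverses no part of $\widehat T$ more than twice, and $U$ is the set of points that it visits, then $c(W)\le2h(p)+2\ell(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $h$ is $1$-Lipschitz.

For (b), take the subwalk from the first to the last of the given terminals. Join its ends to $O$, and shortcut it to these terminals. The length of this tour is at most the price of the subwalk, so (a) applies.

For (c), let $W$ end at $p'$, and let $\delta$ be the length of the path from $p$ to $p'$ in $\widehat T$. This path is traversed an odd number of times, hence once. So $\len W\le2\ell(U)-\delta$, while $h(p')\le h(p)+\delta$.
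\end{proof}

\paragraph{Pieces.}
Let $a:=(\rho-1)/2$. A \emph{piece} is a closed connected set $S\subseteq\widehat T$ together with some of the terminals in $S$, which it \emph{owns}. Its demand is the total demand of the terminals that it owns. A piece is \emph{long} if $\ell(S)\ge a\,m(S)$, \emph{heavy} if its demand is at least $Q/2$, and \emph{small} if it is neither long nor heavy.

Root $T$ at $O$ and process the terminals, children before parents. When a terminal $v$ is processed, each of its children may have handed over one small piece containing $v$. Put these pieces on a list and proceed as follows.
\begin{enumerate}
\item Create the piece that consists of the single point $v$ and owns $v$. It is not long, since $r(v)>0$. If it is heavy, output it. Otherwise add it to the list.
\item While the list has at least two pieces, remove two of them and form their union, which owns the terminals of both. If the union is small, put it back on the list. Otherwise output it.
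\item If a piece remains, extend it continuously along the segment from $v$ to its parent. If it becomes long, stop at the first moment when this happens and output it. Otherwise hand it over to the parent.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
The procedure outputs at most $n$ pieces, and any two of them overlap in a set of length zero. Every terminal is owned by exactly one of them. Each output piece $S$ is long or heavy and has demand at most $Q$. If $\ell(S)>a\,m(S)$, then $S$ is the union of two small pieces that have a common point and overlap in a set of length zero.
\end{lemma}

\begin{proof}
A piece containing $O$ has minimum height $0$ and is therefore long. So nothing is handed over to $O$, and every terminal ends up owned by exactly one output piece. Every piece owns at least one terminal. Each part of a segment is added to at most one piece.

A piece output in step~1 is heavy, has length $0$, and has demand at most $Q$. A piece output in step~3 has demand less than $Q/2$. It satisfies $\ell(S)=a\,m(S)$, because $\ell-a\,m$ starts negative and changes continuously during the extension. A piece output in step~2 is not small. It is the union of two small pieces containing $v$, so its demand is less than $Q$.
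\end{proof}

\paragraph{Tours.}
For a piece $S$, let
\[\Delta_R(S):=\frac2Q\sum_{v\text{ owned by }S}q(v)\,(r(v)-R)^+.\]
The next lemma is the core of the proof.

\begin{lemma}\label{lem:core}
For each output piece $S$, we can find one or two walks in $S$ that together visit all of $S$ and satisfy, for all $R\ge0$,
\begin{equation}\label{eq:core}
\sum_{W:\ c(W)\ge2\rho R}c(W)\ \le\ \frac{2(\rho+1)}{\rho-1}\,\ell_R(S)+\frac{2\rho}{\rho-1}\,\Delta_R(S).
\end{equation}
\end{lemma}

\begin{proof}
Write $m:=m(S)$, $\ell:=\ell(S)$, and $y:=m+\ell$. We distinguish two cases.

\medskip\noindent\emph{Case 1: $y\le\rho m$.}
Take one closed walk that starts at a lowest point of $S$ and traverses $S$ twice. Its price is $2y$. It contributes to the left-hand side of~\eqref{eq:core} only if $R\le y/\rho$, so assume this. Then $R\le m$, and $\ell_R(S)=\ell$ by~\eqref{eq:full}.

If $S$ is long, then $m\le\ell/a$, and so
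\[2y\le2\Bigl(1+\frac1a\Bigr)\ell=\frac{2(\rho+1)}{\rho-1}\,\ell_R(S).\]
If $S$ is heavy, then it owns demand at least $Q/2$, all of it at height at least $m$. Hence $\Delta_R(S)\ge m-R$, and
\[\ell_R(S)+\Delta_R(S)\ge y-R\ge\frac{\rho-1}{\rho}\,y.\]
Either way~\eqref{eq:core} holds.

\medskip\noindent\emph{Case 2: $y>\rho m$.}
Then $\ell>2a\,m$. By Lemma~\ref{lem:pieces}, $S$ is the union of two small pieces $S_1$ and $S_2$ with a common point $v$. Name them so that $m=m(S_1)\le m(S_2)=:\mu$. Let $\theta:=y/\rho$. Since both pieces are small,
\[y=m+\ell(S_1)+\ell(S_2)<m+a\,m+a\mu\le\rho\mu.\]
Thus $m<\theta<\mu$, and all of $S_2$ lies above height $\theta$.

Let $p$ be a lowest point of $S_1$. Let $W_1$ be a walk from $p$ to $v$ that traverses the path between them once and the rest of $S_1$ twice. Let $W$ be $W_1$ followed by a closed walk from $v$ that traverses $S_2$ twice. By Lemma~\ref{lem:walk}(c),
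\[c(W)\le2y\qquad\text{and}\qquad c(W_1)\le2m+2\ell(S_1)\le2(1+a)m\le2\rho m.\]
The walk $W$ starts below height $\theta$ and ends above it. Cut $W$ at the last moment when it is at height $\theta$. Call the first part $A$ and the second part $A'$. These are our two walks.

The cut occurs during $W_1$, so $A$ is a subwalk of $W_1$. The walk $A'$ starts at height $\theta$ and afterwards stays above it. By Lemma~\ref{lem:walk}(a) and~(c),
\begin{equation}\label{eq:parts}
c(A)\le2\rho m,\qquad c(A')\le2y,\qquad c(A')\le2\theta+2\ell_\theta(S).
\end{equation}

Suppose first that $R\le m$. Then $\ell_R(S)=y-m\ge\frac{\rho-1}{\rho}\,y$, and so
\[c(A)+c(A')=c(W)+2\theta\le\frac{2(\rho+1)}{\rho}\,y\le\frac{2(\rho+1)}{\rho-1}\,\ell_R(S).\]

Suppose now that $R>m$. By~\eqref{eq:parts}, the walk $A$ does not contribute to~\eqref{eq:core}. If $A'$ contributes, then $R\le c(A')/(2\rho)\le\theta$. The connected set $S$ has points below height $R$ and above height $\theta$. So it has length at least $\theta-R$ between these two heights. Together with~\eqref{eq:parts}, this gives
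\[\ell_R(S)\ge\ell_\theta(S)+\theta-R\ge\frac{c(A')}2-R\ge\frac{\rho-1}{2\rho}\,c(A').\]
Again~\eqref{eq:core} holds.
\end{proof}

Assign each terminal to a walk of its owner that visits it. By Lemma~\ref{lem:walk}(b), each walk yields a tour through its assigned terminals, and we give this tour the price of the walk. By Lemma~\ref{lem:pieces}, there are at most $2n$ tours and each delivers at most $Q$. By the same lemma and~\eqref{eq:profile},
\[\sum_S\ell_R(S)\le d_R(T)\qquad\text{and}\qquad\sum_S\Delta_R(S)=\rad_\infty-\rad_R,\]
where the sums range over the output pieces. Summing~\eqref{eq:core} gives the inequality of Theorem~\ref{thm:upper}.

Each stopping point in step~3 and each cut in Case~2 is found by solving a piecewise linear equation with rational coefficients. A stopped piece is never extended again, so all numbers have polynomial size. The construction thus takes polynomial time.

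\section{Proof of Theorems~\ref{thm:tsp} and~\ref{thm:cvrp}}\label{sec:main}

We need two more lemmas. The first is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:tree}
Fix $\eps>0$. There is a deterministic polynomial-time algorithm that, given a rational $\tau\ge\tau_0$, either returns a spanning tree $T$ with $d_R(T)\le(1+\eps)B_\tau(R)$ for all $R\ge0$, or reports failure. It does not fail if some spanning tree $T^*$ satisfies $d_R(T^*)\le B_\tau(R)$ for all $R\ge0$.
\end{lemma}

\begin{lemma}\label{lem:pack}
If $\sum_{t:\,c(t)\ge2\rho R}c(t)\le\rho B_\tau(R)$ for all $R\ge0$, then line~\ref{line:pack} of Algorithm~\ref{alg} places every tour.
\end{lemma}

\begin{proof}
Suppose not. Let $c$ be the price of the first tour that fits on no vehicle, and let $R:=c/(2\rho)$. Let $\lambda_i\ge0$ be the total price on vehicle $i$ at that moment. Then $\lambda_i+c>\rho\tau\sigma_i$ for every $i$. All tours placed so far have price at least $c$. Therefore
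\[\sum_{t:\ c(t)\ge2\rho R}c(t)\ \ge\ (c+\lambda_1)+\sum_{i=2}^k\lambda_i\ >\ \rho\tau\sigma_1+\sum_{i=2}^k(\rho\tau\sigma_i-2\rho R)^+\ =\ \rho B_\tau(R),\]
a contradiction.
\end{proof}

Let $\chi:=0$ for the HetTSP and $\chi:=1$ for the HetCVRP. Choose rational constants $\rho>1$ and $\eps>0$ with
\begin{equation}\label{eq:rho}
(1+\eps)\,\frac{2(\rho+1)}{\rho-1}+\chi\,\frac{2\rho}{\rho-1}\ \le\ \rho.
\end{equation}
Consider an iteration of Algorithm~\ref{alg} with $\tau\ge\opt$. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:tree}, a tree $T$ is found, and $d_R(T)\le(1+\eps)B_\tau(R)$ for all $R$. We also have $\rad_\infty-\rad_R\le\chi B_\tau(R)$. For the HetCVRP this is Theorem~\ref{thm:lower}, and for the HetTSP all demands are zero. By Theorem~\ref{thm:upper} and~\eqref{eq:rho}, the tours satisfy the hypothesis of Lemma~\ref{lem:pack}. So the algorithm returns in this iteration.

Some vehicle must make a round trip to the farthest terminal, so $\opt\ge\tau_0$. The fastest vehicle can serve every terminal by a separate round trip, so $\opt\le n\tau_0$. Hence the algorithm returns after $O(1+\eps^{-1}\log n)$ iterations, with $\tau\le(1+\eps)\opt$. Its solution is feasible and unsplit. Vehicle $i$ travels at most $\rho\tau\sigma_i$, so the makespan is at most $\rho(1+\eps)\opt$.

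It remains to choose the constants. Condition~\eqref{eq:rho} holds for all small enough $\eps>0$ as soon as
\[\rho^2-(3+2\chi)\rho-2>0.\]
For $\chi=0$ this means $\rho>\frac{3+\sqrt{17}}2$, and for $\chi=1$ it means $\rho>\frac{5+\sqrt{33}}2$. Given $\gamma$ above the respective threshold, pick a rational $\rho$ strictly between the threshold and $\gamma$. Then pick $\eps$ so small that~\eqref{eq:rho} holds and $\rho(1+\eps)\le\gamma$.

For instance, take $\eps=10^{-4}$. With $\chi=0$ and $\rho=3.565$, the left-hand side of~\eqref{eq:rho} is below $3.560$, and $\rho(1+\eps)<3.57$. With $\chi=1$ and $\rho=5.375$, it is below $5.372$, and $\rho(1+\eps)<5.38$. This completes the proofs of Theorems~\ref{thm:tsp} and~\ref{thm:cvrp}.

\appendix
\section{Proof of Lemma~\ref{lem:tree}}\label{app}

We first reduce the task to finitely many budgets. We then round a fractional spanning tree, dropping the budgets from the largest to the smallest.

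Write $B:=B_\tau$ and $\Lambda:=\tau\sigma_1$. The function $B$ is continuous, piecewise linear, and nonincreasing. Its values lie in $[\Lambda,k\Lambda]$, and it equals $\Lambda$ for large $R$. For every edge $uv$, the value $d_R(u,v)$ is nonincreasing in $R$. Since $\tau\ge\tau_0$, we also have $d_R(u,v)\le r(u)+r(v)\le\Lambda$.

\subsection{Finitely Many Radii}

Fix a rational $\delta>0$ with $(1+\delta)^2\le1+\eps$. Fix an integer constant $J_0\ge0$ such that
\begin{equation}\label{eq:J0}
2(j+1)\le\delta(1+\delta)^j\qquad\text{for all }j\ge J_0.
\end{equation}
Let $J$ be the least integer with $J\ge J_0$ and $(1+\delta)^J\ge k$. For $j=0,\dots,J$, define
\[b_j:=(1+\delta)^j\Lambda,\qquad R_j:=\min\{R\ge0:\ B(R)\le b_j\},\qquad w_j:=d_{R_j}.\]
The radii $R_j$ are rational and nonincreasing in $j$. So $w_0(e)\le\dots\le w_J(e)\le\Lambda$ for every edge $e$. A tree $T^*$ as in the lemma satisfies $w_j(T^*)\le b_j$ for all $j$.

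It suffices to find a spanning tree $T$ with
\begin{equation}\label{eq:goal}
w_j(T)\le(1+\delta)\,b_j\qquad\text{for }j=0,\dots,J.
\end{equation}
Indeed, given $R\ge0$, let $j$ be the least index with $B(R)\le b_j$. Then $R\ge R_j$ and $b_j\le(1+\delta)B(R)$. Hence $d_R(T)\le w_j(T)\le(1+\delta)^2B(R)$.

\subsection{Rounding}

Let $\eta:=\delta/(2J_0+2)$, and call an edge $e$ \emph{large} if $w_{J_0}(e)>\eta\Lambda$. Since $w_{J_0}(T^*)\le b_{J_0}$, the tree $T^*$ has at most $K:=(1+\delta)^{J_0}/\eta$ large edges, and $K$ is a constant.

Enumerate all sets $H$ of at most $K$ large edges. For each of them, let $F_J$ be the face of $P$ on which $x_e=1$ for $e\in H$, and $x_e=0$ for all other large edges $e$. Test whether $F_J$ has a point with $w_j(x)\le b_j$ for all $j\le J$. If no set $H$ passes the test, report failure. This does not happen when $T^*$ exists, because its set of large edges passes.

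Fix a set $H$ that passes. For $j=J,J-1,\dots,J_0$, do the following.
\begin{enumerate}
\item Compute a vertex $x^{(j)}$ of $\{x\in F_j:\ w_i(x)\le b_i\text{ for }i=0,\dots,j\}$.
\item Let $F_{j-1}$ be the face of $P$ on which every integral coordinate of $x^{(j)}$ is fixed to its value.
\end{enumerate}
We have $x^{(j)}\in F_{j-1}\subseteq F_j$. In particular, the polytope in the next round is nonempty. Finally, let $T$ be the spanning tree given by any vertex of $F_{J_0-1}$.

For each $j\ge J_0$, the tree $T$ agrees with $x^{(j)}$ on all integral coordinates of $x^{(j)}$. By Lemma~\ref{lem:vertex}, there are at most $2(j+1)$ other coordinates. Using~\eqref{eq:J0}, we obtain
\[w_j(T)\le w_j(x^{(j)})+2(j+1)\Lambda\le b_j+\delta b_j.\]

Now let $j<J_0$. The point $x^{(J_0)}$ satisfies the $j$-th budget and has at most $2J_0+2$ fractional coordinates. None of them belongs to a large edge, since the large edges were fixed at the start. So each of these edges has $w_j(e)\le w_{J_0}(e)\le\eta\Lambda$, and
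\[w_j(T)\le w_j(x^{(J_0)})+(2J_0+2)\,\eta\Lambda\le b_j+\delta\Lambda\le(1+\delta)\,b_j.\]
This proves~\eqref{eq:goal}. We test $n^{O(K)}$ sets $H$ and then solve at most $J+1$ further linear programs, so the running time is polynomial for fixed $\eps$. Lemma~\ref{lem:tree} follows.

\end{document}
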